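\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\DeclareMathOperator{\dist}{dist}

\title{Reconfiguration of Spanning Tree Pairs\\ with $\widetilde O(r^{3/2})$ Symmetric Exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many symmetric exchanges are needed to turn one pair of matroid bases into another pair with the same multiset union? B\'erczi, M\'atrav\"olgyi and Schwarcz proved that $2r^2$ exchanges suffice in regular matroids of rank $r$, and that $r^2$ suffice in graphic ones. We lower the bound to $O(r^{3/2}\log^{3/2}r)$ for graphic and cographic matroids, and more generally for regular matroids with no $R_{12}$ minor. In the graphic and cographic cases the proof gives a polynomial algorithm and works with arbitrary weights on the elements, so it establishes the weighted form of Hamidoune's conjecture up to a factor $O(\sqrt r\log^{3/2}r)$. The conjectured linear bound remains open, as does a subquadratic bound for regular matroids with an $R_{12}$ minor.
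\end{abstract}

\section{Introduction}

Let $(X_1,X_2)$ be an ordered pair of bases of a matroid. If $e\in X_1-X_2$ and $f\in X_2-X_1$ are such that $X_1-e+f$ and $X_2-f+e$ are bases, then passing to the pair of these two bases is a \emph{symmetric exchange}. An exchange preserves the multiset union of the pair, and two pairs with the same multiset union are called \emph{compatible}. Their \emph{exchange distance} is the least number of exchanges leading from one to the other.

White~\cite{white} conjectured that this distance is always finite. Hamidoune proposed a sharp quantitative version, see~\cite{cm}, which contains an earlier conjecture of Gabow~\cite{gabow}.

\begin{conj}[Hamidoune]\label{c:ham}
Compatible basis pairs of a rank-$r$ matroid have exchange distance at most $r$.
\end{conj}

Given nonnegative weights $w$ on the elements, let the \emph{cost} of exchanging $e$ and $f$ be $w(e)+w(f)$. The following strengthening was formulated in~\cite{weighted}.

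\begin{conj}[B\'erczi, M\'atrav\"olgyi and Schwarcz]\label{c:w}
A basis pair $(X_1,X_2)$ can be transformed into any compatible pair at total cost at most $w(X_1)+w(X_2)$.
\end{conj}

Larson~\cite{larson} recently found a binary matroid in which the distance can be infinite, so all three statements fail in general. For regular matroids the distance is finite, but Conjectures~\ref{c:ham} and~\ref{c:w} are open even for graphs. The best published bounds that we know of are quadratic: $2r^2$ for regular and $r^2$ for graphic matroids~\cite[Theorems~1.1 and~4.1]{bms}. This paper removes almost half of the gap in the exponent for graphic and cographic matroids and for the matroids built from them by 1- and 2-sums.

\subsection{The Role of Spanning Tree Pairs}

Other bounds on exchange distances are built on the case of two spanning trees. The proof for regular matroids in~\cite{bms} applies it to the pieces of Seymour's decomposition. Komarath and Rahul~\cite{kr} connect compatible sequences of $k$ bases of a graphic matroid with $O(kr^4)$ exchanges, all of which arise from $O(kr^2)$ applications of the bound for pairs. Substituting Theorem~\ref{t:main} below into their proof gives $O(kr^{7/2}\log^{3/2}r)$.

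\subsection{Our Results}

Our main result is a weighted bound for graphs.

\begin{thm}\label{t:main}
Let $M$ be a graphic or cographic matroid of rank $r\ge2$ with nonnegative weights $w$ on its elements. A basis pair $(X_1,X_2)$ can be transformed into any compatible pair at total cost
\[
O\bigl(\sqrt r\,\log^{3/2}r\bigr)\cdot w(X_1\triangle X_2).
\]
In particular, the exchange distance is $O(r^{3/2}\log^{3/2}r)$. Given the underlying graph, such a sequence of exchanges can be found in polynomial time.
\end{thm}

The bound on the length extends to the regular matroids whose decomposition needs no 3-sums.

\begin{thm}\label{t:reg}
Compatible basis pairs of a regular matroid of rank $r\geq2$ with no $R_{12}$ minor have exchange distance $O(r^{3/2}\log^{3/2}r)$.
\end{thm}

\subsection{Overview of Techniques}

\paragraph{Heavy Edges}
The classical induction~\cite{frs,blasiak,bms} removes a vertex of degree three, deleting one of its edges and merging the other two. Exchanging the merged edge later requires exchanging all three original edges, so we give it their total weight. The bound becomes quadratic when a heavy merged edge takes part in many further steps. This is hard to avoid: there may be only four vertices of degree three, and the two basis pairs dictate which edges can be merged.

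\paragraph{Making a Vertex a Leaf}
We show that in a graph without nontrivial tight sets, any vertex can be made a leaf of one of the trees, attached by any prescribed edge, while using each edge at most twice. Thus we can choose which edges to merge, for a price proportional to the total weight.

\paragraph{Renting and Buying}
If the weight at a vertex is large compared with the length of a shortest cycle through it, we place this weight on the cycle and protect the cycle. Each later step on the cycle is chosen so as to shorten it, until it becomes a parallel pair and is split off. Otherwise we pay for a step of the classical kind. These payments are small in total because most steps take place on short cycles. The trade-off is of the familiar rent-or-buy type. The count of short cycles adapts the high-girth argument used for online Steiner forests by Awerbuch, Azar and Bartal~\cite{aab}.

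\paragraph{Broken Cycles}
Splitting along a tight set can cut protected cycles into paths, and the ends of these paths can occupy all vertices of degree three. We then make one end movable. The leaf lemma lets it move without its own edge being exchanged. A potential based on the degrees shows that little weight ever loses its protection.

\subsection{Related Work}

Farber, Richter and Shank~\cite{frs} proved White's conjecture for pairs in graphic and cographic matroids. It was extended to longer sequences by Blasiak~\cite{blasiak} for graphic matroids and by Ercan~\cite{ercan} for regular matroids. Conjecture~\ref{c:ham} holds for split matroids~\cite{split}. Conjecture~\ref{c:w} holds for strongly base orderable matroids, split matroids, spikes and wheels~\cite{weighted}. Komarath and Rahul~\cite[Lemma~6]{kr} prove the existence of tree pairs in which two prescribed edges share a fundamental cycle. They reach such pairs through the quadratic bound, whereas our leaf lemma reaches a related kind of pair directly.

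\paragraph{Paper Organization}
Section~\ref{s:pre} fixes the notation. Section~\ref{s:red} presents the reduction steps and the leaf lemma. Section~\ref{s:alg} describes the order in which the steps are applied. Section~\ref{s:cost} bounds their cost and proves the two theorems. Section~\ref{s:conc} lists what remains open.

\section{Preliminaries}\label{s:pre}

\paragraph{Graphs}
Graphs may have parallel edges but no loops. We write $\delta(v)$ for the set of edges at $v$, and $d(v)=|\delta(v)|$. A \emph{trail} is a walk that repeats no edge. Logarithms are to base two. The symbol $[A]$ equals $1$ if the statement $A$ holds and $0$ otherwise.

\paragraph{Colorings}
A \emph{coloring} of $G=(V,E)$ is a partition of $E$ into a red and a blue spanning tree, and $G$ is \emph{bispanning} if it has one. In that case
\begin{equation}\label{e:deg}
\sum_{v\in V}(d(v)-4)=-4 .
\end{equation}
An \emph{instance} consists of a bispanning graph, nonnegative edge weights $w$, and two colorings $X$ and $Y$. We denote by $\dist(X,Y)$ the least cost of a sequence of exchanges from $X$ to $Y$. Exchanges are reversible, so we may modify either coloring and pay for the exchanges used. An edge is \emph{solitary at $u$} if it is the only edge of its color at $u$.

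\paragraph{Tight Sets}
A nonempty set $T\subseteq V$ is \emph{tight} if it induces $2|T|-2$ edges. Equivalently, both colors of a coloring induce connected graphs on $T$. It is \emph{nontrivial} if $2\le |T|<|V|$. Following~\cite{bingmann}, a bispanning graph is \emph{atomic} if it has no nontrivial tight set. An atomic graph with at least three vertices is simple and has minimum degree at least three, since the ends of two parallel edges form a tight set, and so does the complement of a vertex of degree two. We call a vertex of degree three a \emph{defect}.

\section{Reduction Steps}\label{s:red}

The first two lemmas are weighted forms of known reductions~\cite{frs,blasiak}, \cite[Section~3]{bms}. We include their short proofs.

\subsection{Splitting Along a Tight Set}

\begin{lem}\label{l:tight}
If $T$ is tight, then $X$ and $Y$ induce colorings of $G[T]$ and of $G/T$, and $\dist(X,Y)$ is at most the sum of the distances in these two instances.
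\end{lem}
\begin{proof}
The colorings of $G$ are exactly the unions of a coloring of $G[T]$ and a coloring of $G/T$. So the two exchange sequences can be performed one after the other.
\end{proof}

\subsection{Eliminating a Defect}

In the rest of this section $G$ is atomic and has at least three vertices. Let $v$ be a defect with edges $t_i=vx_i$ for $i=1,2,3$. In every coloring exactly one of them is solitary at $v$. To \emph{eliminate $v$ by deleting $t_3$} is to remove $v$ and add a \emph{merged edge} $x_1x_2$ of weight $w(\delta(v))$. The total weight does not change. Colorings of the new graph $G'$ correspond to the colorings of $G$ in which $t_3$ is solitary at $v$: the merged edge takes the color of $t_1$ and $t_2$.

\begin{lem}\label{l:triad}
\begin{enumerate}[label=(\alph*)]
\item In every coloring, some exchange of two edges at $v$ makes a different edge solitary at $v$.
\item If $t_3$ is solitary at $v$ in both $X$ and $Y$, then $\dist(X,Y)$ is at most the distance of the corresponding colorings of $G'$.
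\end{enumerate}
\end{lem}
\begin{proof}
Let $t_1,t_2$ be red and $t_3$ be blue. Removing $v$ splits the red tree into two components, containing $x_1$ and $x_2$ respectively. We may assume that $x_3$ lies in the first. Then $t_1$ and $t_3$ can be exchanged, which proves (a).

For (b), an exchange in $G'$ that avoids the merged edge can be performed in $G$ unchanged. Suppose that the merged edge, say red, is exchanged with $f$. In $G$, exchange $t_1$ with $t_3$ as above, and then $t_2$ with $f$. The result corresponds to the new coloring of $G'$, so the second exchange is valid as well. Each of $t_1,t_2,t_3,f$ is used once, so the cost is the same as in $G'$.
\end{proof}

By (a), each of $X$ and $Y$ has two of the three edges available as its solitary edge, so they have one in common. Hence $v$ can be eliminated at cost at most $2w(\delta(v))$, with no control over the deleted edge. We call this an \emph{ordinary step}. It recolors only edges at $v$.

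\subsection{Making a Vertex a Leaf}

\begin{lem}[Leaf lemma]\label{l:leaf}
Let $h$ be an edge at a vertex $u$. From any coloring one can reach a coloring in which $h$ is solitary at $u$, using each edge at most twice.
\end{lem}
\begin{proof}
Say $h$ is red, and let $R$ be the vertex set of the component of $u$ in the red tree minus $h$. We are done if $R=\{u\}$. Otherwise $R$ is not tight, because $R\ne V$ and $G$ is atomic. So the blue path from some vertex of $R$ to $u$ leaves $R$. Let $g=ba$ be the first edge of this path with $b\in R$ and $a\notin R$.

Deleting $g$ from the blue tree separates $b$ from $u$. Hence the red path from $b$ to $u$, which lies in $R$, has an edge $k$ joining the two blue components. Deleting $k$ from the red tree cuts off a set $R'\subseteq R-u$ containing $b$, and $g$ joins $R'$ to the remaining vertices. Thus $g$ and $k$ can be exchanged, and this replaces $R$ by $R-R'$. We repeat until $R=\{u\}$.

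Every exchanged edge has an end in the current set $R$. Once an edge has turned red, both of its ends lie outside $R$, so it is never used again. Therefore no edge is used more than twice.
\end{proof}

Applying the lemma to $X$ and $Y$ with $u=v$, we can eliminate a defect $v$ by deleting \emph{any prescribed} edge, at cost at most $4w(E)$. We call this a \emph{forced step}. The next lemma gives a cheaper step at the other end of a solitary edge.

\begin{lem}\label{l:shield}
Let $x$ be a defect with edges $h=xu$, $xp$ and $xq$, and suppose that $h$ is solitary at $u$. Then $xq$ is solitary at $x$, either already or after exchanging $xp$ and $xq$.
\end{lem}
\begin{proof}
Say $h$ is red. Since $u$ is a leaf of the red tree, $x$ has a second red edge. It also has a blue edge. So $x$ is a leaf of the blue tree, and $\{x,u\}$ is attached to the rest of the red tree by one of $xp$ and $xq$. These two edges can therefore be exchanged, and we may make $xp$ the red one.
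\end{proof}

If $h$ is solitary at $u$ in both $X$ and $Y$, we can thus eliminate $x$ by deleting $xq$ at cost at most $2(w(xp)+w(xq))$. We call this a \emph{shielded step}. Its cost does not involve $w(h)$, and afterwards the merged edge is solitary at $u$ in both colorings.

\section{Scheduling the Reductions}\label{s:alg}

This section describes the algorithm behind the following statement, which is proved in Section~\ref{s:cost}.

\begin{prop}\label{p:run}
Consider an instance with $n\ge3$ vertices and total weight $W$. At cost $O(W\sqrt n\log^{3/2}n)$, it can be reduced in polynomial time to a collection of instances that have at most $(n+1)/2$ vertices each and total weight $W$.
\end{prop}

We may assume $W>0$, and we put
\[
\tau=\frac{W}{\sqrt{n\log n}} .
\]
The algorithm works on a \emph{current instance}, whose graph we denote by $G$, and sets other instances aside as it proceeds. It stops when $G$ has two vertices, and then sets this last instance aside too.

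\subsection{Protected Edges}

We maintain an edge set $P$ and a trail $Q$ that uses no edge of $P$. Both are initially empty. If $Q$ has an edge, its first vertex is the \emph{head} $x$ and its last vertex is the \emph{tail} $y$. Otherwise there is no head or tail. The edges of $P$ and $Q$ are \emph{protected}, and $L$ denotes their number. A vertex is \emph{odd} or \emph{even} according to the number of edges of $P$ at it. The \emph{charge} of a vertex and the \emph{surplus} are
\[
c(v)=d(v)-4+[v\text{ is odd}]+[v=y],\qquad \sigma=\sum_v\max\{c(v),0\}.
\]

Each edge also has a \emph{paid weight} $\mu(e)\le w(e)$, which is zero on unprotected edges. Unless stated otherwise, a merged edge receives the total paid weight of the three edges it replaces. To \emph{release} an edge is to make it unprotected and set its paid weight to zero.

\subsection{Normalization}

At the start, and after each application of a rule from Section~\ref{s:rules}, we normalize the current instance by splitting and then tidying.

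\paragraph{Splitting}
While $G$ has a nontrivial tight set $T$, apply Lemma~\ref{l:tight}. Keep whichever of $G[T]$ and $G/T$ has more vertices, breaking ties arbitrarily, and set the other aside. The one set aside has at most $(n+1)/2$ vertices. Protected edges that leave $G$ are removed from $P$ and $Q$.
\begin{itemize}
\item If we keep $G/T$, the surviving edges of $Q$ still form a trail, which is the new $Q$.
\item If we keep $G[T]$, the new $Q$ is the longest initial segment of $Q$ contained in $G[T]$, possibly empty. The other surviving edges of $Q$ are moved to $P$.
\end{itemize}

\paragraph{Tidying}
Let $v_0,\dots,v_k$ be the vertex sequence of $Q$, where $k\ge 1$. If $v_0=v_k$, move all of $Q$ to $P$. Otherwise, if $v_i$ is odd for some $i<k$, move the part of $Q$ after $v_i$ to $P$. Repeat as long as possible. In the end, either $Q$ is empty, or $x\ne y$ and $v_0,\dots,v_{k-1}$ are even.

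\begin{lem}\label{l:norm}
Tidying and passing to $G[T]$ increase no charge. If tidying empties $Q$, the charge of the former head drops by one. In $G/T$, the contracted vertex has charge at most $\sum_{v\in T}c(v)$, and the other charges are unchanged. Consequently, normalization increases neither $L$ nor $\sigma$.
\end{lem}
\begin{proof}
Suppose that tidying moves the part of $Q$ after $v_i$. If $v_i=v_k$, no parity changes, and the tail either stays in place or, for $i=0$, disappears. If $v_i\ne v_k$, then $v_k$ changes parity and ceases to be the tail, so its charge does not increase. The vertex $v_i$ becomes even, and it becomes the tail unless $i=0$. This proves the claims on tidying.

When we pass to $G[T]$, the charge of $v\in T$ can gain a unit in three ways: an edge of $P$ at $v$ is lost, a segment of $Q$ ending at $v$ is moved to $P$, or $v$ becomes the tail. In the first case the gain is offset by the lost edge itself. In the other two cases it is offset by the lost edge of $Q$ adjacent to the segment in question. The one exception is the end of the last segment, where the gain is offset by the loss of the term $[v=y]$. A lost edge has at most one end in $T$, so none is used twice.

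The contracted vertex of a tight set $T$ has degree $4+\sum_{v\in T}(d(v)-4)$. It is odd only if $T$ contains an odd vertex, and it is the tail only if $y\in T$.
\end{proof}

\subsection{The Rules}\label{s:rules}

Suppose that the instance is normalized and has more than two vertices. We apply the first applicable rule below. Ties within a rule are broken arbitrarily.

\begin{enumerate}[label=\textbf{(R\arabic*)},leftmargin=*]
\item \emph{Some defect $v$ has at least two protected edges.}
Make a forced step at $v$. If $v=x$, delete the first edge of $Q$, and if $v=y$, delete its last edge. Otherwise $v$ has two edges in $P$ or two edges in $Q$; merge two such edges and delete the third. If both merged edges were in $Q$, they were consecutive, and the new edge replaces them in $Q$. In all other cases the new edge is put in $P$.

\item \emph{$Q$ is nonempty, and some defect $v$, which is either $x$ or has no protected edge, is joined by an unprotected edge to a vertex $z\ne x$ that has a protected edge.}
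Make a forced step at $v$, deleting $vz$. If $v=x$, the merged edge replaces the first edge of $Q$. Otherwise it is unprotected.

\item \emph{The head $x$ is a defect.}
Its only protected edge is the first edge $h=xu$ of $Q$. Unless $h$ is already solitary at $u$ in both colorings, make it so by Lemma~\ref{l:leaf}; we call this a \emph{reset}. Then make a shielded step at $x$. The merged edge replaces $h$ in $Q$.

\item \emph{Some defect $v$ has no protected edge.}
Let $\ell(v)$ be the length of a shortest cycle of unprotected edges through $v$, with $\ell(v)=\infty$ if there is none.
\begin{itemize}
\item If $w(\delta(v))<\tau\ell(v)$, make an ordinary step at $v$. The merged edge is unprotected.
\item Otherwise \emph{buy} such a shortest cycle by adding it to $P$. Make a forced step at $v$ that merges the two cycle edges. Put the merged edge in $P$, and set its paid weight equal to its weight.
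\end{itemize}

\item \emph{No earlier rule applies.}
If $Q$ is nonempty, release its edges. Otherwise, find edge-disjoint paths in $P$ that join the odd vertices in pairs, and \emph{select} one of least paid weight.
\begin{itemize}
\item If an end of the selected path has positive charge, release the edges of the path.
\item Otherwise \emph{open} the path: remove it from $P$ and make it the trail $Q$, in either direction.
\end{itemize}
\end{enumerate}

When (R5) applies, every defect has exactly one protected edge and is different from $x$. So every defect is odd or is the tail, and all charges are nonnegative. By~\eqref{e:deg},
\begin{equation}\label{e:stuck}
\sigma=\#\{\text{odd vertices}\}-4+[Q\neq\emptyset]\qquad\text{whenever (R5) applies.}
\end{equation}
In particular, if $Q$ is empty, there are $(\sigma+4)/2\ge2$ paths to select from. The ends of an opened path are odd and have charge zero, so they are defects. Hence an opening is followed by one of (R1)--(R3). Each of (R1)--(R4) removes a vertex, and each release decreases $L$. The algorithm therefore stops after polynomially many applications of the rules.

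\begin{lem}\label{l:mono}
The surplus never increases. The number $L$ increases only when a cycle is bought, and it decreases in every application of (R1). From an opening until $Q$ becomes empty, the paid weight of $Q$ does not increase.
\end{lem}
\begin{proof}
The claims on $L$ are immediate from the rules and Lemma~\ref{l:norm}.

For the surplus, first consider the edge deleted in a step. Its other end loses one unit of degree. That end regains at most one unit of charge, either by changing parity or by becoming the tail. Merging two edges changes no charge, with one exception: in (R1) with $v=y$, an edge of $P$ may be merged with an unprotected edge. Then one vertex changes parity, but the eliminated vertex had charge $1$, so $\sigma$ does not increase. Buying a cycle changes no parity. Releasing a path or trail only lowers charges. An opening lowers the charge of the head and leaves the other charges unchanged. Normalization is covered by Lemma~\ref{l:norm}.

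Finally, suppose that a step puts its merged edge in $Q$. In (R2) and (R3), the three edges involved are one edge of $Q$ and two unprotected edges. In (R1), two of them lie in $Q$. The third lies in $Q$ or is unprotected, since an inner vertex of $Q$ is even after tidying. So $Q$ never receives paid weight from $P$.
\end{proof}

\section{Bounding the Cost}\label{s:cost}

Let $\Lambda$ be the total length of the bought cycles. We first bound $\Lambda$, and then bound the cost of each kind of step in terms of it.

\subsection{The Bought Cycles}

\begin{lem}\label{l:lambda}
$\tau\Lambda\le W(1+\log n)$.
\end{lem}
\begin{proof}
Suppose that a path is selected when $\sigma=s$. By~\eqref{e:stuck}, $s$ is even, $0\le s\le n-4$, and the path has paid weight at most $2W/(s+4)$.

If the path is released at once, then $\sigma$ drops below $s$. Suppose instead that it is opened, and that the resulting trail is later released. By Lemma~\ref{l:mono}, the trail still has paid weight at most $2W/(s+4)$ at that moment. Moreover, $\sigma$ is then odd by~\eqref{e:stuck}, and hence smaller than $s$. Since $\sigma$ never increases, distinct releases correspond to distinct values of $s$. The total paid weight released is therefore at most
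\[
\sum_{j=2}^{\lfloor n/2\rfloor}\frac Wj\le W\log n .
\]

Now consider the unpaid weight $\sum_{e\in E(G)}(w(e)-\mu(e))$. It starts at $W$, stays nonnegative, and increases only at releases. Buying a cycle at $v$ decreases it by $w(\delta(v))\ge\tau\ell(v)$. The lemma follows.
\end{proof}

\subsection{Forced and Shielded Steps}

Call a vertex $z$ \emph{urgent} if $c(z)<0$ and $z$ has a protected edge, except when $z$ is the head and has only one protected edge. We say that \emph{progress} occurs whenever $L$ or $\sigma$ decreases.

\begin{lem}\label{l:urgent}
If some vertex is urgent before or during a normalization, then progress occurs in that normalization or in the next application of a rule, unless the algorithm stops.
\end{lem}
\begin{proof}
Let $z$ be urgent, and suppose that the normalization makes no progress. Then no protected edge is lost, so $z$ is not deleted. By Lemma~\ref{l:norm}, it stays urgent under tidying and under passing to $G[T]$.

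Suppose that $z$ is contracted, as part of $T$, into a vertex $z'$. If $c(z')\ge0$, then
\[
\max\{c(z'),0\}\le\sum_{v\in T}c(v)<\sum_{v\in T}\max\{c(v),0\},
\]
so $\sigma$ decreases. Hence $c(z')<0$. As $T$ induces no protected edge, $z'$ inherits all protected edges at the vertices of $T$. In particular, if $z'$ is the head but $z$ was not, then $z'$ has at least two of them. Thus $z'$ is urgent.

So the normalized instance has an urgent vertex. This vertex has degree at least three and negative charge, so it is an even defect different from $y$. Unless it is the head, it has an even number of protected edges. In either case it has at least two, so (R1) applies and $L$ decreases.
\end{proof}

\begin{lem}\label{l:forced}
The forced steps, resets and shielded steps cost $O((\Lambda+1)W)$ in total.
\end{lem}
\begin{proof}
The total decrease of $L$ is at most $\Lambda$. So there are at most $\Lambda$ applications of (R1), at most $\Lambda$ releases, and at most $\Lambda$ purchases. When (R5) first applies, $\sigma\le2\Lambda$ by~\eqref{e:stuck}. From then on, progress occurs at most $3\Lambda$ times. Before that moment $Q$ is empty, so (R2) and (R3) are not used.

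\emph{Rule (R2).} This rule lowers the charge of a vertex $z$ that has a protected edge and is not the head, either before or after the step. So either $\sigma$ decreases or $z$ becomes urgent. By Lemma~\ref{l:urgent}, each application is followed by progress before the next one. Hence there are at most $3\Lambda+1$ applications.

\emph{Openings.} Between two openings, $Q$ becomes empty. If this happens through a step, a splitting or a release, then $L$ decreases. If it happens through tidying, then by Lemma~\ref{l:norm} either $\sigma$ decreases or the former head becomes urgent. In every case progress occurs before the second opening. Hence there are at most $3\Lambda+1$ openings.

\emph{Resets.} After a reset, the first edge $h$ of $Q$ is solitary at the second vertex $u$ of $Q$ in both colorings. We claim that this property persists as long as $Q$ is nonempty, no forced step is made, and $L$ does not decrease.
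\begin{itemize}
\item A shielded step preserves it, as noted after Lemma~\ref{l:shield}.
\item An ordinary step takes place neither at $u$, which has a protected edge, nor at a neighbor of $u$, since (R2) has priority. So it changes no edge at $u$.
\item Passing to $G[T]$ keeps $h$ and only removes other edges at $u$.
\item A contracted set $T$ does not contain $u$. Otherwise it would induce $h$, because the color of $h$ is connected on $T$, and then $L$ would decrease.
\item Tidying that leaves $Q$ nonempty keeps its first edge.
\end{itemize}
Thus between two resets there is a forced step, an opening, or a decrease of $L$.

It follows that there are $O(\Lambda+1)$ forced steps and resets, each of cost at most $4W$. Finally, a shielded step costs at most twice the amount by which it lowers the total weight of the unprotected edges. This total lies between $0$ and $W$ and increases only at releases. So the shielded steps cost at most $2(\Lambda+1)W$.
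\end{proof}

\subsection{Ordinary Steps}

\begin{lem}\label{l:girth}
Let $F$ be a forest with $m$ components on $n\ge2$ vertices, let $f_1,\dots,f_k$ be further edges on these vertices, and let $\rho$ be a positive integer. For all but at most $2(m+n/\rho)$ indices $i$, the edge $f_i$ lies on a cycle of length at most $8\rho\log n$ in $F+\{f_i,\dots,f_k\}$.
\end{lem}
\begin{proof}
Root each tree of $F$. As long as possible, cut off a subtree of height exactly $\rho-1$ consisting of a vertex and all of its remaining descendants. This partitions the vertices into $N\le m+n/\rho$ subtrees, each of diameter at most $2\rho-2$.

Suppose that at least $2N$ indices are exceptional. After contracting the subtrees, their edges form a multigraph, possibly with loops, on $N$ vertices. It has a subgraph of minimum degree at least three, and therefore a cycle of length at most $2\log N+2$. Joining consecutive edges of this cycle inside the subtrees gives a cycle of length at most
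\[
(2\rho-1)(2\log n+2)\le8\rho\log n .
\]
Let $f_i$ be the edge of least index on it. Then $i$ is not exceptional, a contradiction.
\end{proof}

\begin{lem}\label{l:ordinary}
The ordinary steps cost $O\bigl((\Lambda+1)W+\tau n\log^2n\bigr)$ in total.
\end{lem}
\begin{proof}
We view every current graph as a minor of the initial graph $G_0$, as follows.
\begin{itemize}
\item A step deletes one edge and contracts another. The merged edge is identified with the remaining edge, which we choose to be protected if possible.
\item Passing to $G/T$ contracts a spanning tree of $G[T]$ and deletes the other edges of $G[T]$.
\item Passing to $G[T]$ contracts a spanning tree of $G/T$ and deletes the other edges of $G/T$.
\item At the very end, we contract one of the last two edges.
\end{itemize}
The edges contracted during the whole run form a spanning tree $C$ of $G_0$. Let $P^*$ be the set of edges of $G_0$ that are protected at some time. Each of them lies on a bought cycle, so $|P^*|\le\Lambda$. Hence the forest $F=C-P^*$ has at most $\Lambda+1$ components.

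Let $f_1,\dots,f_k$ be the edges outside $P^*$ that are deleted in ordinary steps, in chronological order. All but at most $\Lambda$ ordinary steps delete one of them. Consider a cycle through $f_i$ in $F+\{f_i,\dots,f_k\}$, and let $v$ be the defect at which $f_i$ is deleted. Just before this step, no edge of the cycle has been deleted. Its uncontracted edges are unprotected, and they form a subgraph of the current graph that contains $f_i$ and has all degrees even. Therefore $\ell(v)$ is at most the length of the cycle.

Put $b=3\Lambda+2$. By Lemma~\ref{l:girth}, for every positive integer $\rho$, at most $b+2n/\rho$ ordinary steps have $\ell(v)>8\rho\log n$. Take $\rho=\lfloor2n/j\rfloor+1$, where $1\le j\le n$. It follows that the $(b+j)$th largest value of $\ell(v)$ among the ordinary steps is at most $24(n/j)\log n$. There are fewer than $n$ ordinary steps, and each costs at most $2\min\{W,\tau\ell(v)\}$. Their total cost is thus at most
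\[
2bW+48\,\tau n\log n\sum_{j=1}^n\frac1j ,
\]
as required.
\end{proof}

\subsection{Proof of the Bound for Graphic and Cographic Matroids}

\begin{proof}[Proof of Proposition~\ref{p:run}]
By Lemmas~\ref{l:tight} and~\ref{l:triad}, the initial distance is at most the cost of all steps and resets plus the sum of the distances in the instances set aside. These instances have at most $(n+1)/2$ vertices each and total weight $W$.

By Lemma~\ref{l:lambda} and the choice of $\tau$, we have $\Lambda=O(\sqrt n\log^{3/2}n)$. Also $\tau n\log^2n=W\sqrt n\log^{3/2}n$. Lemmas~\ref{l:forced} and~\ref{l:ordinary} now give the bound on the cost.

For the running time, note that the least tight set containing two given vertices is found by repeatedly adding the red and blue paths between the vertices collected so far. All other operations are clearly polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
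Contract $X_1\cap X_2$ and delete the elements outside $X_1\cup X_2$. The ground set of the resulting minor is $X_1\triangle X_2$, and it is partitioned into two bases. A matroid and its dual have the same partitions into two bases, with the same exchanges between them. So we may assume that the minor is graphic. Representing it by a connected graph gives an instance with $n\le r+1$ vertices and total weight $W=w(X_1\triangle X_2)$.

If $n\le2$, at most one exchange is needed. Otherwise apply Proposition~\ref{p:run} and solve the resulting instances recursively. The instances at depth $i$ of the recursion have at most $(2/3)^in$ vertices each and total weight at most $W$. Hence the total cost is
\[
O\Bigl(W\sqrt n\log^{3/2}n\sum_{i\ge0}(2/3)^{i/2}\Bigr)=O(W\sqrt n\log^{3/2}n).
\]
The recursion has polynomial size, and the proofs of Lemmas~\ref{l:tight} and~\ref{l:triad} show how to lift the sequences to the original graph. With unit weights, the cost of a sequence is twice its length and $W\le2r$. This gives the bound on the exchange distance.
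\end{proof}

\subsection{Proof of the Bound for Regular Matroids Without an $R_{12}$ Minor}

We use three known results. In the first two, the ground set of $M$ is the disjoint union of two bases, and we consider two such partitions.
\begin{enumerate}[label=(\roman*)]
\item If $Z$ is a nonempty proper subset of the ground set with $|Z|=2r_M(Z)$, then the exchange distance in $M$ is at most the sum of the distances of the induced pairs in $M|Z$ and $M/Z$~\cite[Lemma~3.2]{bms}.
\item If $M$ is the 2-sum of $M_1$ and $M_2$, then the exchange distance in $M$ is at most the sum of an exchange distance of compatible pairs in $M_1$ and one in $M_2$~\cite[Lemma~3.4]{bms}.
\item A 3-connected regular matroid with no $R_{12}$ minor is graphic, cographic or isomorphic to $R_{10}$~\cite{seymour}; see also~\cite[Chapter~13]{oxley}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{t:reg}]
Let $\varphi=K\sqrt r\log^{3/2}r$, where $K\ge2$ is a large absolute constant. We prove by induction on $s\le r$ that compatible pairs in a regular matroid $M$ of rank $s$ with no $R_{12}$ minor have distance at most $\max\{1,(s-1)\varphi\}$. As before, we may assume that the ground set is the disjoint union of the two bases. We may also assume that $s\ge2$.

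If (i) applies, the two minors have positive ranks with sum $s$. The distance is then at most $2+(s-2)\varphi\le(s-1)\varphi$.

Otherwise $M$ is connected and has no parallel elements. If it is not 3-connected, then it is the 2-sum of two of its minors. Their ranks satisfy $s_1+s_2=s+1$, and both are at least two because $M$ has no parallel elements. By (ii), the distance is at most $(s_1-1)\varphi+(s_2-1)\varphi=(s-1)\varphi$.

If $M$ is 3-connected, we use (iii). The graphic and cographic cases follow from Theorem~\ref{t:main}. In $R_{10}$ the distance is at most $50$ by~\cite[Theorem~1.1]{bms}.
\end{proof}

\section{Conclusions}\label{s:conc}

We lowered the exponent in the bound on the exchange distance from $2$ to $3/2$, up to a logarithmic factor, for regular matroids with no $R_{12}$ minor. For graphic and cographic matroids the bound holds with arbitrary weights. The result falls short of the expected truth in two respects.

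\begin{enumerate}
\item We do not prove Conjecture~\ref{c:ham} for graphs, or even a near-linear bound. The exponent $3/2$ arises because each forced step may cost as much as the weight of the whole graph. A way to perform many forced steps together at a comparable price would lower it.
\item We do not handle 3-sums, so $2r^2$ remains the bound for general regular matroids. The leaf lemma and the shrinking of protected cycles both rely on the vertices of a graph. Is there an analogue of Lemma~\ref{l:leaf} for triads of regular matroids?
\end{enumerate}

\end{document}
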